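\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{framed}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LS}{\mathcal L^0}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Almost cyclic 2-coordinate descent without the interior coordinate assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The almost cyclic 2-coordinate descent method minimizes a smooth function over a box intersected with a hyperplane, and it selects its working sets without using derivatives. Its existing analyses assume that every point of the level set has a component strictly between its bounds. We show that the original method needs some such assumption: it can converge to a non-stationary point of a strongly convex quadratic problem. We then remove the assumption by capping the steps. With the original selection rule, every limit point is stationary for every continuously differentiable objective function. When the gradient is Lipschitz continuous, we give complexity bounds for non-convex and convex problems whose constants do not depend on the box. Under quadratic growth, $O(n^2(L/\mu)\log(1/\varepsilon))$ cycles suffice, and this order is attained with exact line searches.

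\medskip
\noindent\textbf{Keywords.} Block coordinate descent methods. Degeneracy. Global convergence. Worst-case complexity.

\medskip
\noindent\textbf{MSC subject classifications.} 90C06. 90C30. 65K05.

\section{Introduction}

Smooth problems with one linear equality constraint and simple bounds arise in the training of Support Vector Machines, in resource allocation and in optimization over the unit simplex. When the number $n$ of variables is large, they are often solved by updating two variables at a time.

Methods of this type differ mainly in how the pair is chosen. Greedy rules use the gradient~\cite{beck:2014,ramesh:2023,tseng:2009}, and selective rules test a descent condition with a decreasing tolerance~\cite{konnov:2016}. Random rules need no derivatives and have guarantees in expectation~\cite{necoara:2014}. A deterministic alternative is to run through all pairs, adding a proximal term to the subproblems~\cite{lucidi:2007}. For polytopes with few vertices, one can also cycle over the vertices~\cite{mazumder:2023}.

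The Almost Cyclic 2-Coordinate Descent (AC2CD) method of Cristofari~\cite{cristofari:2019} is deterministic, needs no derivatives to choose the pairs, and uses only $n-1$ pairs per cycle. It picks a variable that is far from its bounds, which we call the \emph{pivot}, and pairs it with each of the others. The main theorem of~\cite{cristofari:2019} states that all limit points are stationary, provided that every point of the level set has a component strictly between its bounds. This interior coordinate assumption also appears in~\cite{lin:2009}. Whether it can be avoided by changing the selection rule or the stepsize is left open in~\cite{cristofari:2019}, and again in~\cite{cristofari:2022}.

Later work keeps the assumption. For convex problems, Cristofari~\cite{cristofari:2022} introduced a safeguard that keeps the pivot off its bounds and proved an $O(1/k)$ rate. Lee and Yun~\cite{lee:2026} recently proved a global linear rate for this safeguarded method under quadratic growth. Let $L$ bound the curvature along pairs of coordinates, let $\mu$ be the growth constant, and let the trial stepsize be of order $1/L$. Their bound on the number of cycles for relative accuracy $\varepsilon$ is then of order
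\begin{equation}\label{leeyun}
\frac{n\,[f(x^0)-f^*]}{L\,D_{\min}^2}+\frac{n^2L}{\mu}\log\frac1\varepsilon .
\end{equation}
Here $D_{\min}$ is the minimum, over the level set, of the largest distance of a component from its nearest bound. It is zero when the assumption fails.

In this paper we answer the open question. We first show that the original method can converge to a non-stationary vertex without ever visiting a vertex, so anticycling rules do not help. We then limit each step to a share of the room available to the pivot. The share is doubled for a variable that moves away from its nearest bound. With these caps, which are needed only when all variables are close to their bounds, every limit point is stationary without the assumption (Theorem~\ref{th:conv}).

The proof shows that the iterates keep a distance from the bounds proportional to their violation of stationarity. This estimate also gives complexity bounds (Theorem~\ref{th:rate} and Corollary~\ref{cor:rate}), including for non-convex functions. Under quadratic growth we obtain the second term of~\eqref{leeyun} alone, from any feasible starting point. This order cannot be improved for the standard stepsizes (Theorem~\ref{th:lower}).

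Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:alg} contains the algorithm, the counterexample and the convergence theorem. Line searches are treated in Section~\ref{sec:step} and rates in Section~\ref{sec:rate}. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries and notation}\label{sec:prel}

We consider the problem
\begin{equation}\label{prob}
\min\Bigl\{f(x) \colon \sum_{i=1}^n x_i=b,\ \ l_i\le x_i\le u_i,\ i=1,\ldots,n\Bigr\},
\end{equation}
where $n\ge2$, $f\colon\R^n\to\R$ is continuously differentiable and $-\infty\le l_i<u_i\le\infty$. The feasible set $\F$ is assumed non-empty, and $\LS:=\{x\in\F\colon f(x)\le f(x^0)\}$ is the level set of the starting point. We write $e_i$ for the $i$th unit vector, $\norm{\cdot}$ for the Euclidean norm, and
\[
\nabla_{ij}f:=\nabla_if-\nabla_jf .
\]
For $x,y\in\F$ we have $\norm{y-x}_\infty\le\frac12\norm{y-x}_1$, because the entries of $y-x$ sum to zero.

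The \emph{upward room} and the \emph{downward room} of the $i$th variable are $r_i^+(x):=u_i-x_i$ and $r_i^-(x):=x_i-l_i$. We set
\[
D_i(x):=\min\{r_i^+(x),r_i^-(x)\},\qquad D(x):=\max_{i}D_i(x).
\]
These quantities may be infinite. By the KKT conditions, $x\in\F$ is non-stationary if and only if there are indices $a$ and $q$ with
\begin{equation}\label{viol}
r_a^+(x)>0,\qquad r_q^-(x)>0,\qquad \nabla_{qa}f(x)>0 .
\end{equation}

The hypothesis of~\cite{cristofari:2019,cristofari:2022,lee:2026} is the following. None of our theorems uses it.

\begin{assumption}\label{ass:int}
$D(x)>0$ for all $x\in\LS$.
\end{assumption}

\section{The AC2CD method with capped steps}\label{sec:alg}

\subsection{Description of the algorithm}

Cycle $k$ leads from $x^k$ to $x^{k+1}$ through inner iterates $z^{k,1},\ldots,z^{k,n+1}$. We write $D^k:=D(x^k)$ and describe each step by its length $t^{k,i}$.

\begin{framed}
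\noindent\textbf{Algorithm 1.} Given $x^0\in\F$ and $\tau\in(0,1]$, do the following for $k=0,1,\ldots$
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item Choose a pivot $j=j(k)$ such that
\begin{equation}\label{pivot}
D_{j}(x^k)\ge\tau D^k .
\end{equation}
If $D^k=0$, so that every index qualifies, take $j=1+(k\bmod n)$.
\item Choose a permutation $p^k_1,\ldots,p^k_n$ of $1,\ldots,n$ and set $z^{k,1}=x^k$.
\item For $i=1,\ldots,n$, let $p=p^k_i$ and $g^{k,i}=\nabla_{jp}f(z^{k,i})$. Given a cap $c^{k,i}$, put
\[
m^{k,i}=\begin{cases}\min\{c^{k,i},r_p^+(x^k)\},&g^{k,i}>0,\\ \min\{c^{k,i},r_p^-(x^k)\},&g^{k,i}<0,\\0,&g^{k,i}=0.\end{cases}
\]
Choose $t^{k,i}\in[0,m^{k,i}]$ and set $z^{k,i+1}=z^{k,i}+t^{k,i}\sign(g^{k,i})(e_p-e_j)$.
\item Set $x^{k+1}=z^{k,n+1}$.
\end{enumerate}
\end{framed}

A variable other than the pivot moves at most once in a cycle. Apart from the tie-breaking in step~1, the method of~\cite{cristofari:2019} is the case where $c^{k,i}$ is the room of the pivot at $z^{k,i}$ in the direction in which it has to move. We call this the \emph{original cap}.

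To define the new caps, let $g^{k,i}\ne0$. Let $r^{k,i}$ be the room that the pivot had in the relevant direction at the start of the cycle. Thus $r^{k,i}=r_j^-(x^k)$ if $g^{k,i}>0$, and $r^{k,i}=r_j^+(x^k)$ if $g^{k,i}<0$. We say that $x_p$ \emph{moves inward} if its room in the direction of motion is strictly larger than its room in the opposite direction. Its \emph{share} is
\begin{equation}\label{share}
\sigma^{k,i}:=\begin{cases}r^{k,i}/(2n),&\text{if $x_p$ moves inward},\\ r^{k,i}/(4n),&\text{otherwise}.\end{cases}
\end{equation}
Fix a threshold $\omega\in(0,\infty]$. \emph{If $D^k\le\omega$, we set $c^{k,i}=\sigma^{k,i}$.} If $D^k>\omega$, we use one of two rules.
\begin{enumerate}[label=(\Alph*),itemsep=1pt]
\item $c^{k,i}$ is the original cap.
\item $c^{k,i}$ is $i\,r^{k,i}/(2n)$ minus the distance that the pivot has already travelled in the same direction during the cycle.
\end{enumerate}
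Rule (A) changes the original method as little as possible. Rule (B) passes unused shares on to later variables, and we use it for the rates. The two coincide when $\omega=\infty$. Neither requires additional derivatives.

We call a cycle \emph{controlled} if $c^{k,i}\ge\sigma^{k,i}$ whenever $g^{k,i}\neq0$, and if the total distances travelled upward and downward by the pivot are at most $r_j^+(x^k)/2$ and $r_j^-(x^k)/2$, respectively. A cycle is controlled whenever $D^k\le\omega$ or rule (B) is used. In particular, all iterates are feasible.

For the rates, we also allow an optional \emph{start-up phase}: in the cycles $k=0,2,\ldots,2n-2$ the pivot is $j(k)=1+k/2$, whether or not~\eqref{pivot} holds. All other cycles follow step~1.

The step lengths must satisfy the following condition. Section~\ref{sec:step} verifies it for the line searches of~\cite{cristofari:2019}.

\begin{framed}
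\noindent\textbf{Stepsize Condition (SC).}
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt]
\item $f(z^{k,i+1})\le f(z^{k,i})$ for all $(k,i)$.
\item If $\{f(x^k)\}$ converges, then $t^{k,i}\to0$ as $k\to\infty$, for each $i$.
\item For every compact $\mathcal K\subseteq\F$ and every $\eta>0$, there is $\kappa_0>0$ such that $t^{k,i}\ge\min\{m^{k,i},\kappa_0\}$ whenever $z^{k,i}\in\mathcal K$ and $\abs{g^{k,i}}\ge\eta$.
\end{enumerate}
\end{framed}

Let $T^k:=\sum_i t^{k,i}$ be the length of cycle $k$. The first lemma bounds it by the distance from the bounds at the end of the cycle.

\begin{lemma}\label{lem:cycle}
In a controlled cycle with any pivot $j$,
\[
r_j^\pm(x^{k+1})\ge\tfrac12r_j^\pm(x^k),\qquad T^k\le D^{k+1},\qquad D^k\le2D^{k+1}.
\]
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the total distances travelled upward and downward by the pivot, so that $T^k=U+V$. Then
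\[
r_j^-(x^{k+1})=r_j^-(x^k)-V+U\ge\tfrac12r_j^-(x^k)+U\ge V+U,
\]
and symmetrically for $r_j^+$. This proves the first two assertions. No variable changes by more than $T^k$, so $D^k\le D^{k+1}+T^k\le2D^{k+1}$.
\end{proof}

\subsection{Failure of the original method}

Without Assumption~\ref{ass:int}, the original method may stall at a point with $D^k=0$. It was suggested in~\cite[Section~4]{cristofari:2022} that, with an anticycling rule for such points, it is enough to have $D>0$ at the stationary points. For the stepsizes of~\cite{cristofari:2019}, this is not so.

\begin{proposition}\label{prop:counter}
There is an instance of~\eqref{prob} with $n=5$, finite bounds and a strongly convex quadratic objective function, with the following properties. Its only stationary point $x^*$ has $D(x^*)>0$. The original method, with exact line searches and $p_i^k=i$, produces a sequence that has $D^k>0$ for all $k$ and converges to a non-stationary point. For $\tau>1/2$, all pivots in this run are forced by~\eqref{pivot}.
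\end{proposition}

\begin{proof}
Take $b=0$, the bounds $x_1,x_2,x_5\in[-2,0]$ and $x_3,x_4\in[0,2]$, and
\[
f(x)=x_1^2+x_2^2+(x_3-x_4)^2+(x_5+1)^2+(x_1+\cdots+x_5)^2 .
\]
The last term and its gradient vanish on $\F$. The minimizer is $x^*=(0,0,\frac12,\frac12,-1)$.

Suppose that $x^k=(-y,0,\frac y2,\frac y2,0)$ with $0<y\le1$. Then $D^k=D_1(x^k)=y$ and all other $D_i(x^k)$ are at most $y/2$, so we take $j(k)=1$. Exact minimization with $p=2,3,4$ gives, in turn,
\[
\bigl(-\tfrac y2,-\tfrac y2,\tfrac y2,\tfrac y2,0\bigr),\qquad
\bigl(-\tfrac y4,-\tfrac y2,\tfrac y4,\tfrac y2,0\bigr),\qquad
\bigl(0,-\tfrac y2,\tfrac y4,\tfrac y4,0\bigr).
\]
For $p=5$ we have $g=-2$. The pivot would have to increase, but it is at its upper bound, so nothing moves.

Thus $x^{k+1}$ has the form of $x^k$, with $y$ halved and the first two variables exchanged. The next cycle is the same up to this exchange. Starting from $y=1$, we get $D^k=2^{-k}$ and $x^k\to0$. The origin satisfies~\eqref{viol} with $a=3$ and $q=5$.
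\end{proof}

Every nonzero step in this example has length $\abs{g^{k,i}}/4$. Hence the Armijo line search with trial stepsize $1/4$ and sufficient decrease parameter $\gamma\le1/2$ produces the same sequence.

\subsection{Convergence to stationary points}

The next lemma replaces Assumption~\ref{ass:int}. The idea is as follows. Suppose that $x_a$ is near its lower bound, $x_q$ is near its upper bound, and $\nabla_af<\nabla_qf$. Whatever the partial derivative of the pivot is, one of the two variables is pushed inward by its full share. By~\eqref{share}, the other can lose at most half of that amount. So $x_a-x_q$ grows in each cycle by an amount proportional to $D^k/n$, while the length of the cycles is bounded through Lemma~\ref{lem:cycle}.

We allow a set of indices $q$, as this is needed for the rates. Define
\[
S^k:=\sum_{s=0}^kD^s\ \text{ without the start-up phase},\qquad S^k:=\infty\ \text{ with it}.
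\]

\begin{lemma}\label{lem:margin}
Assume that all cycles are controlled. Fix $k$, with $k\ge2n$ if the start-up phase is used. Let $M,\eta,\kappa_0\in(0,\infty)$ with $M\le\omega$, let $a$ be an index and let $Q\subseteq\{1,\ldots,n\}\setminus\{a\}$. Put $\mathcal N:=\{z\in\F\colon\norm{z-x^k}_1\le M/4\}$ and suppose that
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $r_a^+(x^k)\ge M$ and $\sum_{q\in Q}r_q^-(x^k)\ge M$;
\item $\nabla_{ja}f(z)+\nabla_{qj}f(z')\ge2\eta$ for all $z,z'\in\mathcal N$, all $q\in Q$ and all indices $j$;
\item $t^{s,i}\ge\min\{m^{s,i},\kappa_0\}$ whenever $z^{s,i}\in\mathcal N$ and $\abs{g^{s,i}}\ge\eta$.
\end{enumerate}
Then
\[
D^k\ge\min\Bigl\{\frac{\kappa_0}2,\ \frac{\tau\min\{M,S^k\}}{240\,n}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $M':=\min\{M,S^k\}$ and $\kappa:=\min\{\kappa_0,\tau M'/(120n)\}$. Assume by contradiction that $D^k<\kappa/2$.

\emph{Step 1: preparation.}
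Remove from $Q$ the indices with $r_q^-(x^k)<M/(2n)$. The remaining ones satisfy
\begin{equation}\label{Qbig}
\sum_{q\in Q}r_q^-(x^k)\ge M/2,\qquad r_q^-(x^k)\ge60\kappa\quad(q\in Q).
\end{equation}
For $q\in Q$ define
\[
Y_q^s:=r_a^-(x^s)+r_q^+(x^s)\ge0 .
\]
Since $D^k<\kappa/2$, while $r_a^+(x^k)$ and $r_q^-(x^k)$ exceed $\kappa$, both terms of $Y_q^k$ are smaller than $\kappa/2$. Hence $Y_q^k<\kappa$.

Let $h$ be the smallest integer in $\{0,\ldots,k\}$ with $\sum_{s=h+1}^kD^s\le M/8$. We call the cycles $h,\ldots,k-1$ the \emph{window}. By Lemma~\ref{lem:cycle}, their total length is at most $M/8$, so all their inner iterates lie in $\mathcal N$. They also satisfy $D^s\le2D^{s+1}\le\omega$, so their caps equal the shares.

On $\mathcal N$ we have $r_a^-\le\kappa/2+M/8<7M/8\le r_a^+$. Therefore, throughout the window, upward moves of $x_a$ are inward and downward moves are not. For $q\in Q$, the sum $r_q^++r_q^-$ is constant, so~\eqref{Qbig} gives
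\begin{equation}\label{qnear}
r_q^+(x^s)<2\kappa\quad\Longrightarrow\quad r_q^-(x^s)\ge\tfrac34r_q^-(x^k)>2\kappa .
\end{equation}
In that case, a downward move of $x_q$ in cycle $s$ is inward and an upward move is not.

\emph{Step 2: one cycle of the window.}
Let $s$ be in the window, let $j=j(s)$, and let $q\in Q$ satisfy $Y_q^{s+1}<\kappa$. We claim that $j\ne a$ and that
\begin{alignat}{2}
Y_q^{s+1}&\ge\frac{r_q^-(x^s)}{2n}\ \text{ and }\ r_q^-(x^s)\ge\tfrac34r_q^-(x^k),&\qquad&\text{if }j=q,\label{cl1}\\
Y_q^{s+1}&\ge Y_q^s+\frac{D_j(x^s)}{4n},&&\text{if }j\ne q,\label{cl2}\\
Y_q^{s+1}&\ge Y_q^s+\frac{r_j^-(x^s)}{4n},&&\text{if }j\in Q\setminus\{q\}.\label{cl3}
\end{alignat}
Say that $a$ is \emph{pushed} if $j\ne a$ and $g\ge\eta$ at the inner iteration with $p=a$. Say that $q$ is pushed if $j\ne q$ and $g\le-\eta$ at the inner iteration with $p=q$. By (b), at least one of them is pushed. Also by (b), $q$ is pushed if $j=a$, and $a$ is pushed if $j\in Q$.

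If $a$ is pushed, it moves up by some $t\le r_a^-(x^{s+1})<\kappa$, and its upward room exceeds $\kappa$. By (c), $t$ equals the cap:
\begin{equation}\label{pusha}
t=r_j^-(x^s)/(2n)<\kappa .
\end{equation}
If $q$ is pushed, it moves down by some $t\le r_q^+(x^{s+1})<\kappa$. Then $r_q^+(x^s)<\kappa$, so~\eqref{qnear} applies. By (c), $t$ again equals the cap:
\begin{equation}\label{pushq}
t=r_j^+(x^s)/(2n)<\kappa .
\end{equation}

If $j=a$, then~\eqref{pushq} contradicts $r_a^+(x^s)\ge7M/8$. Hence $j\ne a$.

If $j=q$, the first inequality in~\eqref{cl1} follows from~\eqref{pusha}. The second follows from~\eqref{qnear}, since $r_q^+(x^s)\le2r_q^+(x^{s+1})<2\kappa$ by Lemma~\ref{lem:cycle}.

Now let $j\ne q$, and suppose first that $a$ is pushed. An upward move of $x_q$ has length at most $r_j^-(x^s)/(2n)<\kappa$, so $r_q^+(x^s)<2\kappa$. By~\eqref{qnear}, such a move is not inward, and its length is in fact at most $r_j^-(x^s)/(4n)$. Together with~\eqref{pusha}, this gives $Y_q^{s+1}-Y_q^s\ge r_j^-(x^s)/(4n)$. Suppose instead that $q$ is pushed. A downward move of $x_a$ has length at most $r_j^+(x^s)/(4n)$, so~\eqref{pushq} gives $Y_q^{s+1}-Y_q^s\ge r_j^+(x^s)/(4n)$. This proves~\eqref{cl2} and~\eqref{cl3}.

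\emph{Step 3: summation.}
Start from $Y_q^k<\kappa$ and go backward using~\eqref{cl2}. We find that Step~2 applies to $q$ in every cycle of the window from the last one with pivot $q$ onward. If there is no such cycle, it applies in the whole window.

Suppose first that every $q\in Q$ is a pivot somewhere in the window, for the last time in cycle $s_q$. Let $\bar q$ have the smallest $s_q$. We apply~\eqref{cl1}--\eqref{cl3} to $\bar q$ in the cycles $s_{\bar q},\ldots,k-1$, and the second part of~\eqref{cl1} to each $q$ in cycle $s_q$. With~\eqref{Qbig}, this gives the contradiction
\[
Y_{\bar q}^k\ge\sum_{q\in Q}\frac{r_q^-(x^{s_q})}{4n}\ge\frac{3M}{32n}>\kappa .
\]

Suppose then that some $q\in Q$ is never a pivot in the window. We claim that $\sum_{s=h}^kD^s\ge M'/8$. If $h\ge1$, this follows from the minimality of $h$. If $h=0$, there is no start-up phase, since otherwise $q$ would be a pivot, and the sum is $S^k$.

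Let $I$ be the set of cycles in the window that satisfy~\eqref{pivot}. A cycle $s$ that violates~\eqref{pivot} is followed by one that satisfies it, and $D^s\le2D^{s+1}$. Hence $D^k+\sum_{s\in I}D^s\ge M'/24$. As $D^k<M'/480$, we get $\sum_{s\in I}D^s\ge M'/30$. Summing~\eqref{cl2} over the window gives
\[
Y_q^k\ge\frac\tau{4n}\sum_{s\in I}D^s\ge\frac{\tau M'}{120n}\ge\kappa,
\]
which is again a contradiction.
\end{proof}

We can now prove the main convergence result.

\begin{theorem}\label{th:conv}
Let $f$ be continuously differentiable, and let $x^0\in\F$, $\tau\in(0,1]$ and $\omega\in(0,\infty]$ be arbitrary. Let $\{x^k\}$ be produced by Algorithm~1 with rule (A) or (B) and with steps that satisfy SC. Then every limit point of $\{x^k\}$ is stationary for problem~\eqref{prob}.
\end{theorem}

\begin{proof}
Let $\bar x$ be a limit point. By SC(i), $\{f(x^k)\}$ converges, so $T^k\to0$ by SC(ii).

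We first check that all late cycles are controlled. Only a cycle with $D^k>\omega$ under rule (A) needs attention. Both rooms of its pivot are at least $\tau\omega$. Once $T^k\le\tau\omega/2$, the pivot uses at most half of either room, and the original cap is at least $r^{k,i}/2\ge\sigma^{k,i}$. After discarding finitely many cycles, we may thus assume that all cycles are controlled and satisfy~\eqref{pivot}.

Suppose that $\bar x$ is not stationary. Take $a$ and $q$ as in~\eqref{viol} and let $\eta:=\nabla_{qa}f(\bar x)/4$. Choose a finite $M\in(0,\omega]$ so small that $r_a^+(\bar x)\ge2M$, $r_q^-(\bar x)\ge2M$, and every $\nabla_{ij}f$ differs from its value at $\bar x$ by at most $\eta$ on
\[
\mathcal K:=\{z\in\F\colon\norm{z-\bar x}_1\le M\}.
\]
Then, for every index $j$,
\begin{equation}\label{robust}
\nabla_{ja}f(z)+\nabla_{qj}f(z')\ge2\eta,\qquad\forall\,z,z'\in\mathcal K .
\end{equation}
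Let $\kappa_0$ be given by SC(iii) for $\mathcal K$ and $\eta$.

If $D^k=0$ for all $k$, Lemma~\ref{lem:cycle} shows that $x^k=\bar x$ for all $k$. But the tie-breaking rule then selects the pivot $a$ in some cycle, and by SC(iii) its step with $q$ has positive length. Hence $S^k$ is bounded away from zero for large $k$.

Consider the large indices $k$ with $\norm{x^k-\bar x}_1\le M/2$. There are infinitely many of them. Lemma~\ref{lem:margin} applies to each with $Q=\{q\}$, and gives $D^k\ge\underline D$ for a constant $\underline D>0$. So all caps of cycle $k$ are at least $\tau\underline D/(4n)$. Since $T^k\to0$, its inner iterates lie in $\mathcal K$.

By~\eqref{robust}, the cycle contains a step with $\abs g\ge\eta$ that either increases $x_a$ or decreases $x_q$, where this variable is not the pivot. By SC(iii), its length is at least $\min\{\tau\underline D/(4n),M,\kappa_0\}$. This contradicts $T^k\to0$.
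\end{proof}

\begin{remark}
Suppose that Assumption~\ref{ass:int} holds and $\LS$ is compact. For $\omega<\min_{\LS}D$, rule (A) never uses the shares, and Algorithm~1 is exactly the method of~\cite{cristofari:2019}.
\end{remark}

\section{Computation of the stepsize}\label{sec:step}

In this section we omit the superscript $(k,i)$. We write $z^+$ for the next inner iterate and $v:=\sign(g)(e_p-e_j)$, so that $\nabla f(z)^Tv=-\abs g$.

The \emph{Armijo line search} has parameters $\gamma,\delta\in(0,1)$ and $0<A_l\le A_u<\infty$. It starts from $t=\min\{m,A\abs g\}$, for some $A\in[A_l,A_u]$, and multiplies $t$ by $\delta$ until
\begin{equation}\label{armijo}
f(z+tv)\le f(z)-\gamma t\abs g .
\end{equation}
The stepsizes of~\cite{cristofari:2019} based on Lipschitz constants are special cases in which the first trial is accepted. The \emph{exact line search} takes a minimizer of $f(z+tv)$ over $[0,m]$, which we assume to exist.

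\subsection{Continuously differentiable objective functions}

\begin{proposition}\label{prop:sc}
The Armijo line search satisfies SC. So does the exact line search if $f$ is strictly convex and $\LS$ is compact.
\end{proposition}

\begin{proof}
Point (i) is clear. For the Armijo line search, $f(z)-f(z^+)\ge\gamma t\abs g\ge\gamma t^2/A_u$, which gives (ii).

If (ii) failed for the exact line search, then along a subsequence $z$ and $z^+$ would tend to distinct points with the same objective value. Since $f(z^+)\le f((z+z^+)/2)$, the value at their midpoint would be no smaller. This contradicts strict convexity. (These arguments for (ii) are those of~\cite{cristofari:2019}.)

For (iii), take $\gamma=1/2$ in the exact case. By uniform continuity of $\nabla f$ near $\mathcal K$, there is $\kappa'>0$ such that
\[
\nabla f(z+tv)^Tv\le-\abs g+(1-\gamma)\eta\le-\gamma\abs g
\]
whenever $z\in\mathcal K$, $\abs g\ge\eta$ and $0\le t\le\kappa'$. So the Armijo line search returns $t\ge\min\{m,A_l\eta,\delta\kappa'\}$, and the exact one returns $t\ge\min\{m,\kappa'\}$.
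\end{proof}

\subsection{Objective functions with Lipschitz continuous gradient}

For the rates we measure smoothness as follows.

\begin{assumption}\label{ass:lip}
There is $L>0$ such that, for all $x,y\in\F$ and all indices $p,q$,
\[
\abs{\nabla_{pq}f(y)-\nabla_{pq}f(x)}\le\tfrac L2\norm{y-x}_1 .
\]
\end{assumption}

If $\nabla f$ is Lipschitz continuous on $\F$ with constant $L_f$, this holds with $L=2L_f$, because $\norm{y-x}\le\norm{y-x}_1/\sqrt2$ on $\F$.

For convex functions the pairwise constants suffice, and they can be much smaller. Call $f$ \emph{convex and pairwise $L$-smooth} if it is convex on $\R^n$ and $t\mapsto\nabla_{pq}f(x+t(e_p-e_q))$ is $L$-Lipschitz for all $x\in\R^n$ and all $p,q$. Then
\begin{equation}\label{coco}
[\nabla_{pq}f(x)-\nabla_{pq}f(y)]^2\le2L\,[f(x)-f(y)-\nabla f(y)^T(x-y)].
\end{equation}
Indeed, the bracket on the right is a nonnegative function of $x$, and a suitable step along $e_p-e_q$ decreases it by at least the left-hand side divided by $2L$; see also~\cite[Lemma~1]{lee:2026}. If $x-y=t(e_i-e_j)$, the right-hand side is at most $L^2t^2$. Any two feasible points are joined by such moves of total length $\frac12\norm{y-x}_1$, so Assumption~\ref{ass:lip} holds with the same $L$.

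We will use three properties of the steps, with positive constants $\alpha$, $\Lambda$ and $\gamma\in(0,1)$:
\begin{subequations}\label{R}
\begin{align}
t&\ge\min\{m,\alpha\abs g\},\label{R1}\\
f(z)-f(z^+)&\ge\gamma\abs g\min\{m,\alpha\abs g\},\label{R2}\\
[\nabla_{qq'}f(z^+)-\nabla_{qq'}f(z)]^2&\le\Lambda\,[f(z)-f(z^+)],\qquad\forall\,q,q'.\label{R3}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:R}
Under Assumption~\ref{ass:lip}, properties~\eqref{R} hold for
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item the Armijo line search, with its parameter $\gamma$, $\alpha=\min\{A_l,2\delta(1-\gamma)/L\}$ and $\Lambda=L^2A_u/\gamma$;
\item the fixed step $t=\min\{m,A\abs g\}$ with $0<A\le1/L$, where $\alpha=A$, $\gamma=1/2$ and $\Lambda=2L^2A$;
\item the exact line search when $f$ is convex and pairwise $L$-smooth, with $\alpha=1/L$, $\gamma=1/2$ and $\Lambda=2L$.
\end{enumerate}
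\end{proposition}

\begin{proof}
On $[0,m]$, the derivative of $f(z+tv)$ is at most $-\abs g+Lt$. So~\eqref{armijo} holds for $t\le2(1-\gamma)\abs g/L$, which gives~\eqref{R1} and~\eqref{R2} in cases (i) and (ii). In these cases the left-hand side of~\eqref{R3} is at most $L^2t^2\le L^2A_ut\abs g$, with $A_u=A$ in case (ii). Now use~\eqref{armijo}.

In case (iii), the derivative is negative for $t<\abs g/L$, which gives~\eqref{R1}. Comparison with the fixed step $A=1/L$ gives~\eqref{R2}. Finally, $\nabla f(z^+)^T(z-z^+)\ge0$ by optimality, so~\eqref{R3} follows from~\eqref{coco}.
\end{proof}

\section{Convergence rate analysis}\label{sec:rate}

Throughout this section, Assumption~\ref{ass:lip} holds, $f^*:=\inf_\F f$ is finite, rule (B) is used, and the steps satisfy~\eqref{R}. We also assume $\alpha L\ge1/n$, which can always be arranged by increasing $L$. We write
\[
\Delta^k:=f(x^k)-f^*,\qquad E^k:=f(x^k)-f(x^{k+1}).
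\]
We compare a cycle with a projected gradient step. Let $d^k$ be the maximizer in
\[
\Theta^k:=\max\Bigl\{-\nabla f(x^k)^Td-\frac L2\norm d^2\colon x^k+d\in\F\Bigr\}.
\]
Thus $x^k+d^k$ is the projection of $x^k-\nabla f(x^k)/L$ onto $\F$, and $d^k=0$ exactly when $x^k$ is stationary. By strong concavity, $\Theta^k\ge\frac L2\norm{d^k}^2$.

The next lemma treats a cycle as an inexact gradient step, as is usual for cyclic methods~\cite{beck:2013}.

\begin{lemma}\label{lem:descent}
Suppose that cycle $k$ satisfies~\eqref{pivot} and $D^k>0$. Then, for every $d$ with $x^k+d\in\F$,
\[
-\nabla f(x^k)^Td-\frac L2\norm d^2\le\Bigl[\frac1\gamma\max\Bigl\{1,\frac{4n\norm d_\infty}{\tau D^k}\Bigr\}+\frac1{\gamma\alpha L}+\frac{n^2\Lambda}L\Bigr]E^k .
\]
\end{lemma}

\begin{proof}
Let $j=j(k)$ and let $\beta$ be the maximum in the statement. For $p\ne j$, let $g_p$, $m_p$ and $E_p$ be the values of $g$, $m$ and $f(z)-f(z^+)$ at the inner iteration that visits $p$. Then $\sum_pE_p=E^k$. By~\eqref{R3},
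\[
\abs{\nabla_{jp}f(x^k)-g_p}\le\sum_{q\ne j}\sqrt{\Lambda E_q}\le\sqrt{n\Lambda E^k}.
\]
The entries of $d$ sum to zero and $\norm d_1\le\sqrt n\norm d$. Hence
\[
-\nabla f(x^k)^Td=\sum_{p\ne j}\nabla_{jp}f(x^k)\,d_p\le\sum_{p\ne j}g_pd_p+n\sqrt{\Lambda E^k}\,\norm d .
\]

Let $g_pd_p>0$. The room of $x_p$ in its direction of motion is at least $\abs{d_p}$, and its cap is at least $\tau D^k/(4n)$. So $m_p\ge\abs{d_p}/\beta$. By~\eqref{R2}, either $g_pd_p\le\beta E_p/\gamma$ or $\abs{g_p}\le\sqrt{E_p/(\gamma\alpha)}$. Summing over $p$ and using the Cauchy--Schwarz inequality, we obtain
\[
-\nabla f(x^k)^Td\le\frac\beta\gamma E^k+\Bigl(\frac1{\sqrt{\gamma\alpha}}+n\sqrt\Lambda\Bigr)\sqrt{E^k}\,\norm d .
\]
The last term is at most $\frac L2\norm d^2+\frac1L\bigl(\frac1{\gamma\alpha}+n^2\Lambda\bigr)E^k$.
\end{proof}

Lemma~\ref{lem:descent} is weak when $D^k$ is small compared with $\norm{d^k}_\infty$. Lemma~\ref{lem:margin} rules this out and leads to the following result, where $\ln_+:=\max\{\ln,0\}$.

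\begin{theorem}\label{th:rate}
Let $C:=n^2\bigl(\frac{961}{\gamma\tau^2}+\frac\Lambda L\bigr)$. Then
\begin{equation}\label{main}
f(x^k)-f(x^{k+1})\ge\Theta^k/C
\end{equation}
for all but at most $K:=K_0+2C\Delta^0/(L\omega^2)$ indices $k$, where
\[
K_0:=\begin{cases}2n,&\text{with the start-up phase},\\[2pt]
1+\dfrac{240n}\tau\ln_+\dfrac{\sqrt{2\Delta^0/L}}{D^0},&\text{without it, provided that }D^0>0 .\end{cases}
\]
In particular, with the start-up phase and $\omega=\infty$, inequality~\eqref{main} holds for every $k\ge2n$, whatever the bounds and the starting point are.
\end{theorem}

\begin{proof}
Fix $k$, with $k\ge2n$ if the start-up phase is used. Let $M^k:=\norm{d^k}_\infty$. We may assume $M^k>0$, as otherwise $\Theta^k=0$. The algorithm and the hypotheses are invariant under the change of variables $x\mapsto-x$, so we may also assume that $d^k_a=M^k$ for some index $a$.

Let $Q:=\{q\colon d^k_q<0\}$. Since $x^k+d^k\in\F$,
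\[
r_a^+(x^k)\ge M^k,\qquad\sum_{q\in Q}r_q^-(x^k)\ge\sum_{q\in Q}\abs{d_q^k}\ge M^k .
\]
The KKT conditions for $d^k$ give $\nabla_af(x^k)+Ld_a^k\le\nabla_qf(x^k)+Ld_q^k$ for $q\in Q$. Hence
\begin{equation}\label{gap}
\nabla_{qa}f(x^k)\ge LM^k,\qquad\forall\,q\in Q .
\end{equation}

We apply Lemma~\ref{lem:margin} with $M=\min\{M^k,\omega\}$, $\eta=LM/4$ and $\kappa_0=\alpha LM/4\ge M/(4n)$. Hypothesis (a) has just been checked. Hypothesis (b) follows from~\eqref{gap}, since each of its two terms differs from its value at $x^k$ by at most $LM/8$. Hypothesis (c) follows from~\eqref{R1}. We get
\begin{equation}\label{margin}
D^k\ge\frac{\tau}{240n}\min\{M^k,\omega,S^k\}>0 .
\end{equation}
Lemma~\ref{lem:descent} with $d=d^k$, together with $1/(\alpha L)\le n$, now yields
\begin{equation}\label{general}
\Theta^k\le C\max\Bigl\{1,\frac{M^k}\omega,\frac{M^k}{S^k}\Bigr\}E^k .
\end{equation}
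So~\eqref{main} holds unless $M^k>\min\{\omega,S^k\}$. We count these cycles in two groups.

If $M^k>\omega$ and $S^k\ge\omega$, then~\eqref{general} and $\Theta^k\ge L(M^k)^2/2$ give $E^k\ge L\omega^2/(2C)$. This happens at most $2C\Delta^0/(L\omega^2)$ times.

The other cycles have $S^k<\min\{M^k,\omega\}$, and they occur only without the start-up phase. To count them we bound $M^k$. Define $w$ by $w_a=M^k$, by $w_q=M^kd_q^k/\sum_{q'\in Q}\abs{d^k_{q'}}$ for $q\in Q$, and by zero elsewhere. Then $x^k+w\in\F$. By~\eqref{gap} and Assumption~\ref{ass:lip}, for $\theta\in[0,1]$,
\[
\nabla f(x^k+\theta w)^Tw=-\sum_{q\in Q}\abs{w_q}\,\nabla_{qa}f(x^k+\theta w)\le-(1-\theta)L(M^k)^2 .
\]
Integration gives $L(M^k)^2/2\le\Delta^k\le\Delta^0$. So these cycles have $S^k<\sqrt{2\Delta^0/L}$.

In each of them with $k\ge1$, inequality~\eqref{margin} gives
\[
S^{k-1}=S^k-D^k\le e^{-\tau/(240n)}S^k .
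\]
The sequence $\{S^k\}$ is nondecreasing and starts at $D^0$, so there are at most $K_0$ such cycles.
\end{proof}

Let $X^*$ be the set of optimal solutions. We say that $f$ has \emph{quadratic growth} with constant $\mu\in(0,L]$ if $X^*\neq\emptyset$ and $f(x)-f^*\ge\frac\mu2\dist(x,X^*)^2$ on $\LS$.

\begin{corollary}\label{cor:rate}
With $C$ and $K$ as in Theorem~\ref{th:rate}, the following hold for all $k>K$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item Without any convexity, $\displaystyle\min_{s<k}\norm{Ld^s}^2\le\frac{2CL\Delta^0}{k-K}$.
\item If $f$ is convex and $\dist(x,X^*)\le R<\infty$ on $\LS$, then $\displaystyle\Delta^k\le\frac{2C\max\{LR^2,\Delta^0\}}{k-K}$.
\item If $f$ is convex and has quadratic growth, then $\displaystyle\Delta^k\le\Bigl(1-\frac\mu{4CL}\Bigr)^{k-K}\Delta^0$.
\end{enumerate}
\end{corollary}

\begin{proof}
At least $k-K$ of the first $k$ cycles satisfy~\eqref{main}, and no cycle increases $f$. Summing~\eqref{main} proves (i).

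For convex $f$, let $\bar x^s$ be the projection of $x^s$ onto $X^*$. For $\theta\in[0,1]$, the vector $d=\theta(\bar x^s-x^s)$ satisfies
\begin{equation}\label{compar}
\Theta^s\ge-\nabla f(x^s)^Td-\frac L2\norm d^2\ge\theta\Delta^s-\frac L2\theta^2\norm{\bar x^s-x^s}^2 .
\end{equation}
In case (ii), let $B:=\max\{LR^2,\Delta^0\}$ and $\theta=\Delta^s/B$. Then $\Theta^s\ge(\Delta^s)^2/(2B)$. So, as long as the gap is positive, each cycle satisfying~\eqref{main} increases $1/\Delta^s$ by at least $1/(2CB)$. In case (iii), $\theta=\mu/(2L)$ gives $\Theta^s\ge\mu\Delta^s/(4L)$.
\end{proof}

For the exact line search and for the fixed step $A=1/L$, we have $C\le1924\,n^2/\tau^2$. With $\omega=\infty$ and the start-up phase, relative accuracy $\varepsilon$ under quadratic growth therefore takes
\begin{equation}\label{complexity}
2n+O\Bigl(\frac{n^2L}{\tau^2\mu}\log\frac1\varepsilon\Bigr)
\end{equation}
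cycles. The non-asymptotic bound in~\cite[Theorem~3]{cristofari:2019} covers only strongly convex problems without bounds, and it is of order $n^3(L/\mu)\log(1/\varepsilon)$ when the pairwise constants are all of order $L$. The order $n^2$ first appears in~\cite{lee:2026}. Compared with~\eqref{leeyun}, the bound~\eqref{complexity} needs no Assumption~\ref{ass:int} and has no term in $D_{\min}$.

We next show that the order of~\eqref{complexity} is sharp. After the pivot is eliminated, the example is the quadratic that Sun and Ye~\cite{sun:2021} used for cyclic coordinate descent. The lower bound is thus essentially theirs. We include a short proof in the present setting.

\begin{theorem}\label{th:lower}
Let $n\ge31$ and $L\ge2\mu>0$. Consider problem~\eqref{prob} with $b=0$, no bounds, and
\[
f(x)=\frac\mu2\sum_{i<n}x_i^2+\frac{L-\mu}2x_n^2 .
\]
This function is $\mu$-strongly convex and pairwise $L$-smooth, and $f^*=0$. Run Algorithm~1 with $j(k)=n$, $p_i^k=i$ and the exact line search, which here equals the fixed step $A=1/L$. For every $k$ there is a feasible $x^0\ne0$ such that
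\[
f(x^k)\ge\exp\Bigl(-\frac{324\,\mu\,k}{(n-1)^2L}\Bigr)f(x^0).
\]
\end{theorem}

\begin{proof}
Let $\nu:=n-1$ and $\rho:=\mu/L\le1/2$. All caps are infinite. Write $\pi_i=\nabla_if(x)$. The step with $p$ replaces both $\pi_p$ and $\pi_n$ by $(1-\rho)\pi_p+\rho\pi_n$. So a cycle is a real linear map $P$ of $x$ that preserves the sum of the entries.

Suppose that $\zeta\in\mathbb C\setminus\{1\}$ solves
\begin{equation}\label{char}
(1-\rho)\zeta^\nu+\rho\zeta=1 .
\end{equation}
Start from $\pi_p=\zeta^{\nu-p}$ for $p<n$ and $\pi_n=1$. By induction, the step with $p$ sets $\pi_p=\pi_n=\zeta^{-p}$. Hence the corresponding vector $y\in\mathbb C^n$ satisfies $Py=\zeta^{-\nu}y$.

By~\eqref{char}, $\zeta^\nu\ne1$, so the entries of $y$ sum to zero. Thus $\operatorname{Re}y$ and $\operatorname{Im}y$ are feasible, and
\[
f(P^k\operatorname{Re}y)+f(P^k\operatorname{Im}y)=\abs\zeta^{-2\nu k}\,[f(\operatorname{Re}y)+f(\operatorname{Im}y)].
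\]
One of the two is therefore a nonzero starting point with $f(x^k)\ge\abs\zeta^{-2\nu k}f(x^0)$. It remains to find $\zeta$ with $\abs\zeta^{2\nu}\le1+324\rho/\nu^2$.

With $\zeta=e^{\xi/\nu}$, equation~\eqref{char} reads
\[
(1-\rho)(e^\xi-1)+\rho(e^{\xi/\nu}-1)=0 .
\]
On the circle $\abs{\xi-2\pi\mathrm i}=1$ we have $\abs{e^\xi-1}\ge3-e>0.28$. On and inside this circle, since $\nu\ge30$,
\[
\abs{e^{\xi/\nu}-1}\le e^{7.3/\nu}-1<\min\{0.28,\,9/\nu\}.
\]
Rouch\'e's theorem gives a root inside the circle. For this root, $w:=\zeta-1$ satisfies $0<\abs w\le9/\nu$.

If $\abs\zeta<1$, we are done. Otherwise $-2\operatorname{Re}w\le\abs w^2$, and~\eqref{char} gives
\[
(1-\rho)^2\abs\zeta^{2\nu}=\abs{1-\rho-\rho w}^2\le(1-\rho)^2+\rho\abs w^2 .
\]
Hence $\abs\zeta^{2\nu}\le1+4\rho\abs w^2\le1+324\rho/\nu^2$.
\end{proof}

We close the section with two remarks on other stepsizes and other selection rules.

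\begin{remark}\label{rem:damp}
Shorter steps improve the local rate by a factor of order $n$. Let $f$ be convex with quadratic growth, and use the fixed step $A=1/(nL)$. Apply Lemma~\ref{lem:descent} to the vector $d$ in~\eqref{compar}, with $\theta=\mu/(2L)$. If~\eqref{pivot} holds and $\norm{\bar x^k-x^k}_\infty\le D^k$, the bracket in that lemma is at most $12n/\tau$, and so
\[
\Delta^{k+1}\le\Bigl(1-\frac{\tau\mu}{48\,nL}\Bigr)\Delta^k .
\]
Under Assumption~\ref{ass:int}, this order also follows from~\cite{lee:2026}. Here it holds for all large $k$ whenever the solution $x^*$ is unique, even if $D(x^*)=0$. Indeed, $x^k\to x^*$ by Corollary~\ref{cor:rate}. If $D(x^*)>0$, then $D^k$ stays away from zero. If $D(x^*)=0$, then $\norm{x^k-x^*}_\infty=D^k$ for large $k$.
\end{remark}

\begin{remark}
An initial phase of order $n$ cycles cannot be avoided by a deterministic selection rule that sees only the iterates. Let $n$ be even, let all bounds be $[0,1]$, and let $x^0$ have $n/2$ zeros and $n/2$ ones. For $a$ and $q$ with $x^0_a=0$ and $x_q^0=1$, consider
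\[
f(x)=\sum_{i\colon x_i^0=0}x_i-x_a+x_q .
\]
Only the pair $\{a,q\}$ admits a feasible descent direction at $x^0$. Until the first move, the rule tries the same sequence of pairs on all $n^2/4$ such functions. So on one of them it needs at least $n^2/4$ inner iterations to move at all.
\end{remark}

\section{Conclusions}\label{sec:conc}

The interior coordinate assumption cannot simply be dropped from the analysis of the original AC2CD method. It becomes unnecessary once the room of the pivot is shared among the other variables, with a larger share for inward moves. The resulting method keeps the derivative-free selection rule and the $n-1$ pairs per cycle. Its limit points are stationary for every continuously differentiable objective function. With the standard stepsizes, its worst-case complexity under quadratic growth is of order $n^2(L/\mu)\log(1/\varepsilon)$ cycles, with or without bounds on the variables.

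Some questions remain open. Random selection needs only $O(n^2(L/\mu)\log(1/\varepsilon))$ pair updates in expectation on strongly convex problems~\cite{necoara:2014}, which corresponds to a factor $n$ fewer cycles. Theorem~\ref{th:lower} excludes this for a fixed order and the standard stepsizes. Remark~\ref{rem:damp} attains it with shorter steps, but only eventually, and we do not know whether it can be attained uniformly over all bounds and starting points. We have not treated several equality constraints. Finally, we report no numerical experiments. The shares are small for large $n$, so in practice the choice of $\omega$ is likely to matter.

\begin{thebibliography}{99}

\bibitem{beck:2014}
A.~Beck.
The 2-coordinate descent method for solving double-sided simplex constrained minimization problems.
\emph{J. Optim. Theory Appl.}, 162:892--919, 2014.

\bibitem{beck:2013}
A.~Beck and L.~Tetruashvili.
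On the convergence of block coordinate descent type methods.
\emph{SIAM J. Optim.}, 23:2037--2060, 2013.

\bibitem{cristofari:2019}
A.~Cristofari.
An almost cyclic 2-coordinate descent method for singly linearly constrained problems.
\emph{Comput. Optim. Appl.}, 73:411--452, 2019. arXiv:1806.07826.

\bibitem{cristofari:2022}
A.~Cristofari.
Active-set identification with complexity guarantees of an almost cyclic 2-coordinate descent method with Armijo line search.
\emph{SIAM J. Optim.}, 32:739--764, 2022. arXiv:2103.04891.

\bibitem{konnov:2016}
I.~V. Konnov.
Selective bi-coordinate variations for resource allocation type problems.
\emph{Comput. Optim. Appl.}, 64:821--842, 2016.

\bibitem{lee:2026}
J.~Lee and S.~Yun.
Linear convergence and cycle complexity of safeguarded almost cyclic two-coordinate descent under quadratic growth.
arXiv:2612.43460.

\bibitem{lin:2009}
C.-J. Lin, S.~Lucidi, L.~Palagi, A.~Risi and M.~Sciandrone.
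Decomposition algorithm model for singly linearly-constrained problems subject to lower and upper bounds.
\emph{J. Optim. Theory Appl.}, 141:107--126, 2009.

\bibitem{lucidi:2007}
S.~Lucidi, L.~Palagi, A.~Risi and M.~Sciandrone.
A convergent decomposition algorithm for support vector machines.
\emph{Comput. Optim. Appl.}, 38:217--234, 2007.

\bibitem{mazumder:2023}
R.~Mazumder and H.~Wang.
A cyclic coordinate descent method for convex optimization on polytopes.
arXiv:2303.07642.

\bibitem{necoara:2014}
I.~Necoara and A.~Patrascu.
A random coordinate descent algorithm for optimization problems with composite objective function and linear coupled constraints.
\emph{Comput. Optim. Appl.}, 57:307--337, 2014.

\bibitem{ramesh:2023}
A.~V. Ramesh, A.~Mishkin, M.~Schmidt, Y.~Zhou, J.~W. Lavington and J.~She.
Analyzing and improving greedy 2-coordinate updates for equality-constrained optimization via steepest descent in the 1-norm.
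arXiv:2307.01169.

\bibitem{sun:2021}
R.~Sun and Y.~Ye.
Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version.
\emph{Math. Program.}, 185:487--520, 2021.

\bibitem{tseng:2009}
P.~Tseng and S.~Yun.
Block-coordinate gradient descent method for linearly constrained nonsmooth separable optimization.
\emph{J. Optim. Theory Appl.}, 140:513--535, 2009.

\end{thebibliography}

\end{document}
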